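\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ZH}{Z^{\mathrm{Hilb}}}

\title[Hilbert zeta functions by cancellation]{Motivic Hilbert zeta functions of curves are rational by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bejleri, Ranganathan, and Vakil proved that the motivic Hilbert zeta function of a reduced curve is rational. We give a short proof. At a point with $s$ branches there are $2^s$ principal ideals such that every ideal of large colength lies in an equal number of even and odd ones.
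\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_k)$. A \emph{curve} is a quasiprojective $k$-scheme of pure dimension one, not necessarily irreducible or complete. The \emph{motivic Hilbert zeta function} of a curve $X$ records the classes of its Hilbert schemes of points:
\[
\ZH_X(t):=\sum_{d\geq 0}[\Hilb^d(X)]\,t^d\ \in\ K_0(\mathrm{Var}_k)\llbracket t\rrbracket .
\]
For smooth $X$ we have $\Hilb^d(X)=\Sym^d(X)$, and the series is rational by a theorem of Kapranov~\cite{Kap}. We give a new proof of the following extension, which is due to Bejleri, Ranganathan, and Vakil~\cite{BRV}.

\begin{mainthm}
For every reduced curve $X$ over $k$, the series $\ZH_X(t)$ is a rational function with constant term $1$. More precisely, if $X$ has $r$ irreducible components, then $(1-t)^r(1-\LL t)^r\,\ZH_X(t)$ lies in $K_0(\mathrm{Var}_k)[t]$.
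\end{mainthm}

Before~\cite{BRV}, the unibranch case was available from work of Pfister and Steenbrink~\cite{PS}, and the planar and Gorenstein cases from work of Maulik and Yun~\cite{MY} and of Migliorini and Shende~\cite{MS}. Huang and Jiang~\cite{HJ} later proved a generalization to Quot schemes of higher rank. The proofs in~\cite{BRV} and~\cite{HJ} both sort the ideals at a singular point by the ideals they generate in the normalization. In its shortest form, that route has four steps. One constructs a stratification indexed by $\mathbb N^s$, where $s$ is the number of branches, and bounds the colength above and below on each stratum. One then identifies strata with one another inside a common parameter space, and sums the resulting $s$-fold series.

Our approach replaces these steps with an identity of indicator functions on a single punctual Hilbert scheme. The ideals contained in a principal ideal $fR$ of the local ring $R$ form a copy of a smaller punctual Hilbert scheme, by division by $f$. We choose one function $f_S$ for each set $S$ of branches, so that the coefficients of $(1-t)^s$ times the local zeta function are alternating sums of such loci. An ideal of large colength vanishes to high order on some branch $i$, and then it cannot distinguish $f_S$ from $f_{S\cup\{i\}}$. The alternating sum therefore vanishes point by point; this is Proposition~\ref{prop:pairing}. The argument also bounds the degree of the local numerator by the colength of the conductor in the normalization. The last section shows that this bound is attained.

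Several ingredients are borrowed. The reduction to a local statement is that of~\cite{BRV}, and we reprove it below. The observation that, beyond the conductor, one may multiply by a uniformizer on a single branch underlies~\cite{PS,BRV,HJ}. Removing the pole of a local zeta integral by passing from a test function $\varphi(x)$ to $\varphi(x)-\varphi(x/\pi)$ is a classical device in Tate's theory, see~\cite{Weil}, and zeta integrals were applied to counting ideals of orders by Bushnell and Reiner~\cite{BR}. Alternating sums over sets of branches appear in the Poincar\'e series of Campillo, Delgado, and Gusein-Zade~\cite{CDG}. What appears to be new is to carry out the cancellation on closed subsets of the Hilbert scheme itself. The only rationality result we use is Kapranov's, for smooth projective curves.

\section{Hilbert schemes of points}

Classes in $K_0(\mathrm{Var}_k)$ do not see nilpotents, so we give all parameter spaces their reduced structure. Let $X$ be a reduced curve and $p\in X$ a closed point, with completed local ring $(R,\m)$. The \emph{punctual Hilbert scheme} $H_n\subset\Hilb^n(X)$ parametrizes the subschemes supported at $p$, or equivalently the ideals of colength $n$ in $R$. We put $H_n=\varnothing$ for $n<0$, and
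\[
\ZH_{p\subset X}(t):=\sum_{n\geq 0}[H_n]\,t^n .
\]

Write $\Gr^n(V)$ for the Grassmannian of subspaces of codimension $n$ in $V$. Every ideal of colength $n$ contains $\m^n$. Hence, for any ideal $J\subset\m^n$ of finite colength, $H_n$ is the reduction of $\Hilb^n(\Spec R/J)$. In other words,
\begin{equation}\label{eq:grass}
H_n=\{\text{$R$-submodules of $R/J$ of codimension $n$}\}\ \subset\ \Gr^n(R/J)
\end{equation}
as a closed subvariety. In particular, $H_n$ depends only on $R$.

\subsection{Reduction to a local calculation}

\begin{lemma}\label{lem:factor}
We have $\ZH_X(t)=\ZH_{X\setminus\{p\}}(t)\cdot\ZH_{p\subset X}(t)$.
\end{lemma}

\begin{proof}
Fix $n\geq1$. Let $\mathcal Z$ be the universal subscheme over $\Hilb^n(X)$, and let $\mathcal Z'\subset\mathcal Z$ be cut out by the $n$th power of the ideal sheaf of $p$. Each fiber of $\mathcal Z'$ is the part at $p$ of the corresponding fiber of $\mathcal Z$. By semicontinuity, the locus $T_j$ where this part has length $j$ is locally closed.

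Over the reduced scheme $T_j$, the family $\mathcal Z'$ is finite of constant degree, hence flat. Its ideal in $\mathcal O_{\mathcal Z}$ therefore restricts to the ideal of each fiber, and so vanishes near $\mathcal Z'$ by Nakayama's lemma. Thus $\mathcal Z=\mathcal Z'\sqcup\mathcal Z''$ over $T_j$. The two pieces define a morphism $T_j\to H_j\times\Hilb^{n-j}(X\setminus\{p\})$, whose inverse is disjoint union. Now sum over $j$.
\end{proof}

The substance of the Main Theorem is then the following local statement. The integer $C$ in it is the colength of the conductor of $R$ in the normalization, recalled in Section~\ref{sec:branches}.

\begin{theorem}\label{thm:local}
If $X$ has $s$ branches at $p$, then $(1-t)^s\,\ZH_{p\subset X}(t)$ is a polynomial of degree at most $C$.
\end{theorem}

\subsection{Ideals inside a principal ideal}

\begin{lemma}\label{lem:divide}
Let $f\in R$ be a nonzerodivisor, and let $e=\dim_k R/fR$. Then $\{I\in H_n: I\subset fR\}$ is closed in $H_n$ and isomorphic to $H_{n-e}$.
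\end{lemma}

\begin{proof}
Both are empty if $n<e$. Otherwise put $J=\m^n$. Multiplication by $f$ is an $R$-module isomorphism from $R/J$ onto the submodule $fR/fJ$, which has codimension $e$ in $R/fJ$. It identifies $\Gr^{n-e}(R/J)$ with the closed subvariety of $\Gr^n(R/fJ)$ consisting of subspaces of $fR/fJ$, and it matches submodules with submodules. Apply~\eqref{eq:grass} to both sides.
\end{proof}

\section{Functions on a singular curve}\label{sec:branches}

We recall the standard description of a reduced curve singularity. The normalization of $R$ is
\[
\tilde R=k\llbracket x_1\rrbracket\times\cdots\times k\llbracket x_s\rrbracket ,
\]
and $\tilde R/R$ is finite dimensional. For $g\in\prod_i k(\!(x_i)\!)$, let $v_i(g)\in\mathbb Z\cup\{\infty\}$ be the order of its $i$th component. The \emph{conductor} $\operatorname{Ann}_R(\tilde R/R)$ is an ideal of finite colength in $\tilde R$, so it equals $\prod_i x_i^{c_i}k\llbracket x_i\rrbracket$ for some $c_i\geq0$. Put $C=c_1+\cdots+c_s$.

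We need two facts. First, the conductor lies in $R$, so
\begin{equation}\label{eq:conductor}
v_i(g)\geq c_i\ \text{ for all } i\quad\Longrightarrow\quad g\in R .
\end{equation}
Second, if $g\in R$ has all $v_i(g)$ finite, then it is a nonzerodivisor in $\tilde R$, and
\begin{equation}\label{eq:colength}
\dim_k R/gR=v_1(g)+\cdots+v_s(g).
\end{equation}
To see this, compute $\dim_k\tilde R/gR$ from the two chains $gR\subset R\subset\tilde R$ and $gR\subset g\tilde R\subset\tilde R$, and use $g\tilde R/gR\cong\tilde R/R$.

For each subset $S\subset\{1,\ldots,s\}$, define $f_S\in\tilde R$ to have $i$th component
\[
(f_S)_i=\begin{cases}x_i^{c_i+1}&\text{if } i\in S,\\ x_i^{c_i}&\text{if } i\notin S.\end{cases}
\]
By~\eqref{eq:conductor} and~\eqref{eq:colength}, $f_S$ is a nonzerodivisor in $R$, and $\dim_k R/f_SR=C+|S|$.

\section{Motivic cancellation}

\begin{proposition}\label{prop:pairing}
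Let $I\subset R$ be an ideal of finite colength $n>2C$. Then there is a branch $i$ such that, for every $S$ not containing $i$,
\[
I\subset f_SR\quad\Longleftrightarrow\quad I\subset f_{S\cup\{i\}}R .
\]
\end{proposition}

\begin{proof}
If some $g\in I$ had $v_i(g)\leq 2c_i$ for all $i$, then~\eqref{eq:colength} would give $n\leq\dim_k R/gR\leq 2C$. So $I$ is the union of the $s$ linear subspaces $\{g\in I: v_i(g)>2c_i\}$. Since $k$ is infinite, one of them is all of $I$. Fix such an $i$.

Let $g\in I$ and $i\notin S$. The fractions $g/f_S$ and $g/f_{S\cup\{i\}}$ agree on every branch other than $i$, and on the branch $i$ both have order at least $c_i$. By~\eqref{eq:conductor}, their difference lies in $R$. Hence one of them lies in $R$ if and only if the other does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $d>C$, put $n=d+C$, and set
\[
Y_S:=\{I\in H_n: I\subset f_SR\}.
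\]
By Lemma~\ref{lem:divide}, $Y_S$ is closed in $H_n$ and isomorphic to $H_{d-|S|}$. The coefficient of $t^d$ in $(1-t)^s\,\ZH_{p\subset X}(t)$ is therefore
\begin{equation}\label{eq:sum}
\sum_S(-1)^{|S|}\,[H_{d-|S|}]=\sum_S(-1)^{|S|}\,[Y_S].
\end{equation}
By Proposition~\ref{prop:pairing}, for each closed point $I\in H_n$, the sets $S$ with $I\in Y_S$ fall into pairs $\{S,S\cup\{i\}\}$ of opposite sign. So every closed point is counted zero times on the right of~\eqref{eq:sum}, and the sum vanishes by the scissor relations. Explicitly, if $A$ runs over the atoms of the finite Boolean algebra generated by the $Y_S$, which are locally closed, then the sum equals $\sum_A[A]\sum_{S:\,A\subset Y_S}(-1)^{|S|}=0$.
\end{proof}

\begin{remark}
For $s=1$ the proof says that $Y_\varnothing=Y_{\{1\}}$. Thus $H_d\cong H_{d-1}$ for $d>C$, which recovers the stabilization of Pfister and Steenbrink~\cite{PS}.
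\end{remark}

\subsection{Conclusion of the proof of the Main Theorem}
Kapranov's theorem \cite[Theorem~1.1.9]{Kap} (see also~\cite{Litt}) states that, for a smooth connected projective curve $W$ over $k$, the series $(1-t)(1-\LL t)\sum_d[\Sym^d(W)]\,t^d$ is a polynomial.

The smooth locus $U$ of $X$ is the complement of finitely many points, say $m$, in a disjoint union $W_1\sqcup\cdots\sqcup W_r$ of such curves. At a smooth point each $H_n$ is a single point, so the local zeta function there is $(1-t)^{-1}$. Applying Lemma~\ref{lem:factor} repeatedly, first to $X$ and then to $\bigsqcup_j W_j$, we obtain
\[
\ZH_X(t)=\ZH_U(t)\prod_{p\in X\setminus U}\ZH_{p\subset X}(t)
=\prod_{j=1}^r\ZH_{W_j}(t)\cdot(1-t)^m\prod_{p\in X\setminus U}\ZH_{p\subset X}(t).
\]
The branches of $X$ at its singular points correspond to distinct points among the $m$ removed ones. So $(1-t)^m\prod_p\ZH_{p\subset X}(t)$ is a polynomial by Theorem~\ref{thm:local}. By Kapranov's theorem, $(1-t)^r(1-\LL t)^r\,\ZH_X(t)$ is then a polynomial. The constant term of $\ZH_X(t)$ is $[\Hilb^0(X)]=1$. \qed

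\section{Example: the node}

Let $R=k\llbracket x,y\rrbracket/(xy)$, so that $s=2$, $c_1=c_2=1$, and $C=2$. The four functions are
\[
f_\varnothing=x+y,\qquad f_{\{1\}}=x^2+y,\qquad f_{\{2\}}=x+y^2,\qquad f_{\{1,2\}}=x^2+y^2 .
\]
The variety $H_n$ is a chain of $n-1$ projective lines~\cite{Ran}. It contains the points $Q_a=(x^a,y^{n+1-a})$ for $1\leq a\leq n$, and the ideals $(x^a+\lambda y^{n-a})$ with $\lambda\in k^\times$ fill out the line joining $Q_a$ to $Q_{a+1}$. Write $\langle a,b\rangle$ for the subchain from $Q_a$ to $Q_b$. For $n\geq5$,
\[
Y_\varnothing=\langle 2,n-1\rangle,\quad Y_{\{1\}}=\langle 3,n-1\rangle,\quad Y_{\{2\}}=\langle 2,n-2\rangle,\quad Y_{\{1,2\}}=\langle 3,n-2\rangle .
\]
The middle two have union $Y_\varnothing$ and intersection $Y_{\{1,2\}}$, so the cancellation is visible.

For $n=4=2C$ the cancellation fails. Here $Y_\varnothing$ is the line $\langle2,3\rangle$, and the other three loci are the points $Q_3$, $Q_2$, and $(x^2+y^2)$. The alternating sum is $(\LL+1)-2+1=\LL$, and
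\[
\ZH_{p\subset X}(t)=\frac{1-t+\LL t^2}{(1-t)^2}.
\]
The degree bound in Theorem~\ref{thm:local} is therefore attained.

\end{document}
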